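# An Exact Lagrangian for Kinks in Damped and Perturbed Nonlinear Klein-Gordon Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lagrangian formalism and the Generalized Traveling Wave *Ansatz* (GTWA) are known to give the same approximate equations for the collective coordinates of a kink. We show that both can be made exact. For damping $\beta$ and any perturbation $z(x,t,\phi)$ smaller than a constant times $\beta^2$, with arbitrary time dependence, we construct an *Ansatz* that depends on the position and the velocity of the kink and leaves no residual in the field equation. The position obeys the Euler-Lagrange equation of a Lagrangian with one degree of freedom, and every nearby solution converges exponentially to one of these motions. The power $\beta^2$ is optimal. For the sine-Gordon equation we give a perturbation of that order for which no such description exists, with any finite number of coordinates.

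*Keywords:* Collective coordinates; Kinks; Perturbed nonlinear Klein-Gordon equations; Invariant manifolds.

## 1. Introduction

A kink subject to damping and external forces is usually described by a few collective coordinates (CCs), such as its center [2] or its center and width [3]. Their equations are obtained by inserting an *Ansatz* into a Lagrangian, or by the projection technique known as the GTWA [4]. Quintero and Zamora-Sillero [1] removed the damping from the perturbed nonlinear Klein-Gordon equation by a change of time, and showed that the two procedures agree for any *Ansatz* and any number of CCs. Their Lagrangian is approximate when the perturbation depends on the field. This restriction was lifted in [5], and related equivalences hold for nonconservative Schrödinger equations [6].

These results compare one approximation with another. Whether the CC equations describe the field is a separate question, which is usually examined numerically; see [7] for a recent study of the driven, damped $\phi^4$ model. On the rigorous side, Stuart [8] justified perturbation theory for sine-Gordon (sG) kinks on long but finite times. For the undamped sG equation with a static force, Mashkin obtained approximations of arbitrary order [9] and, under analyticity hypotheses and bounds on the force, an invariant manifold of kinks [10]. To our knowledge, no exact Lagrangian reduction is known for a damped kink under a general perturbation.

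Our aim is to construct one and to determine how large the perturbation may be. A weakly damped kink has three decay rates: $0$ for its position, $\beta/2$ for phonons and internal modes, and $\beta$ for its velocity. The two variables we want to keep thus lie on opposite sides of a continuum. We first construct the slow motions, and then attach to each of them the solutions that approach it faster than any phonon decays. The resulting surface is symplectic, and this gives the Lagrangian.

The tools have a long history. Strong stable fibers go back to Fenichel [11]. Manifolds tangent to non-dominant modes were constructed near fixed points by de la Llave [12], and more recently for aperiodically forced finite systems [13] and for continuum vibrations [14]. The relation between rates and symplecticity in damped Hamiltonian systems is studied in [15]. Here the construction must be global in the position, allow forces that do not decay in space, and be uniform as $\beta\to0$. Our counterexample uses the ionization of a bound state by a time-dependent potential [16,17]. A different obstruction to finite-dimensional reduction of weakly damped waves was found in [18].

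Section 2 states and proves the results and compares the exact equation with that of the Rice *Ansatz*. Section 3 discusses their scope.

## 2. Lagrangian formalism

### 2.1. Setting and main results

We consider
$$\phi_{tt}-\phi_{xx}=-U'(\phi)-\beta\phi_t+z(x,t,\phi),\qquad \beta>0. \tag{1}$$
The potential $U$ is smooth, has nondegenerate minima $\phi_-<\phi_+$ with $U(\phi_\pm)=0$, and is positive between them. The static kink $K$ solves $K'=\sqrt{2U(K)}$, and its derivatives decay exponentially. Write $\langle f,g\rangle=\int fg\,dx$ and $M=\langle K',K'\rangle$. The operator $H=-\partial_x^2+U''(K)$ annihilates $K'$, and $H\ge\Omega_1^2>0$ on the orthogonal complement of $K'$.

We assume that $z$ is smooth and that its derivatives in $x$ and $\phi$, of every order $\ge0$, are bounded for $\phi\in I=[\phi_--1,\phi_++1]$. Nothing is assumed about the size of its time derivatives. Solutions are classical, with derivatives up to second order bounded on bounded time intervals.

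Equation (1) follows from the action
$$S=\int dt\,e^{\beta t}\int dx\Big[\psi\phi_t-\tfrac12\psi^2-\tfrac12\phi_x^2-U(\phi)+\int_0^\phi z\,d\phi'\Big]. \tag{2}$$
The Caldirola-Kanai factor $e^{\beta t}$ is equivalent to the change of time $\tau=e^{-\beta t}$ of [1]. An *Ansatz* $(\phi,\psi)=(\Phi,\Psi)(x;Y,t)$ with coordinates $Y_i(t)$ leaves the residuals
$$r_1=\frac{d\Phi}{dt}-\Psi,\qquad r_2=\frac{d\Psi}{dt}+\beta\Psi-\Phi_{xx}+U'(\Phi)-z .$$
The GTWA equations are
$$\int\big(r_2\,\partial_{Y_i}\Phi-r_1\,\partial_{Y_i}\Psi\big)\,dx=0 . \tag{3}$$
For localized variations $\delta S=\int dt\,e^{\beta t}\int(r_1\delta\Psi-r_2\delta\Phi)\,dx$, which is the equivalence found in [1]. We call the *Ansatz* **exact** if the solutions of (3) make $r_1=r_2=0$.

A translation-invariant *Ansatz* $\Phi(x;Y)$ that does not involve the velocities cannot be exact for an open set of initial velocities. Indeed, the terms quadratic in $\dot Y$ would force every $\partial_{Y_i}\partial_{Y_j}\Phi$ into the span of the $\partial_{Y_l}\Phi$. The translates of $\Phi_x$ would then span a finite-dimensional space. So $\Phi_x$ would be an exponential polynomial, and could not vanish at both ends of the line. We therefore let the profile depend on the velocity, as was done for vortices in [4].

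Functions will be measured on windows of length $1/\beta$, the distance over which a phonon decays:
$$[f]=\sup_{x_0}\Big(\int_{x_0}^{x_0+1/\beta}f^2dx\Big)^{1/2},\qquad \|(u,v)\|_j=\sum_{i\le j+1}[\partial_x^iu]+\sum_{i\le j}[\partial_x^iv].$$
Fix an integer $k\ge5$ and set
$$\|z\|=\max_{i+j\le 3k+6}\ \sup_t\ \Big[\sup_{\phi\in I}|\partial_x^i\partial_\phi^jz|\Big].$$
Since $[f]\le\min(\|f\|_{L^2},\beta^{-1/2}\sup|f|)$, both localized and uniform forces are allowed.

**Theorem 1.** *For every $\beta_0>0$ there are $\delta_0,\gamma,C>0$, depending only on $U$, $k$ and $\beta_0$, with the following property. Suppose that*
$$0<\beta\le\beta_0,\qquad 0<\delta\le\delta_0,\qquad \|z\|\le\delta^2\beta^2 .$$
*Then on the strip $X\in\mathbb R$, $|V|<\delta\beta/2$, $t\in\mathbb R$ there are an Ansatz $(\Phi,\Psi)(x;X,V,t)$ and a function $A(X,V,t)$, of class $C^k$ in $(x,X,V)$ and $C^1$ in $t$, such that:*

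*(i) Every solution of*
$$\ddot X=A(X,\dot X,t) \tag{4}$$
*that starts in the strip remains there at all later times. The field $\phi=\Phi(x;X,\dot X,t)$ solves (1) exactly, with $\phi_t=\Psi$.*

*(ii) The vectors $\partial_X(\Phi,\Psi)$ and $\partial_V(\Phi,\Psi)$, and their derivatives in $(x,X,V)$ up to order $k-2$, decay exponentially in $|x-X|$, uniformly on the strip. The function $\mu=\int(\Phi_X\Psi_V-\Phi_V\Psi_X)\,dx$ satisfies $|\mu-M|\le C\delta$. Put*
$$L(X,V,t)=\int_0^V(V-V')\,\mu(X,V',t)\,dV'+\int_0^X(\mu A)(X',0,t)\,dX' . \tag{5}$$
*Then (4) is equivalent to the GTWA equations, to the stationarity of (2) on the Ansatz, and to*
$$\frac{d}{dt}\Big(e^{\beta t}\frac{\partial L}{\partial \dot X}\Big)=e^{\beta t}\frac{\partial L}{\partial X}. \tag{6}$$

*(iii) If a solution of (1) satisfies $\|(\phi-K(\cdot-X_0),\phi_t)\|_0\le\delta\beta/C$ at some time $t_0$ and for some $X_0$, then there is a solution of (4) such that*
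$$\|(\phi,\phi_t)-(\Phi,\Psi)(\cdot\,;X,\dot X,t)\|_0\le C\delta e^{-\gamma\beta(t-t_0)},\qquad t\ge t_0 .$$

*(iv) The rigid kink is the leading term:*
$$\|(\Phi-K(\cdot-X),\ \Psi+VK'(\cdot-X))\|_0\le C\delta^2\beta,$$
$$\Big|MA+\beta MV+\int z\big(x,t,K(x-X)\big)K'(x-X)\,dx\Big|\le C\delta^3\beta^2 .$$

*The Ansatz and $A$ inherit any invariance of $z$ under translations in $x$ or $t$.*

To state the converse, let
$$\omega\big((w,w_t),(\tilde w,\tilde w_t)\big)=\int(w\tilde w_t-\tilde ww_t)\,dx .$$
Its values on tangent vectors are the coefficients of $\dot Y$ in (3).

**Theorem 2.** *For the sG equation and each $0<\beta<1$ there is a perturbation with $z(x,t,K(x))=0$ and $\|z\|\le C_k\beta^2$, where $C_k$ depends only on $k$, which has the following property. Let $\phi(x,t;Y)$ be a $C^1$ family of solutions of (1), defined for large $t$, with any finite number of parameters. Suppose that at some $Y^0$:*

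*(a) $\sup_x|\phi-K|$ tends to zero exponentially as $t\to\infty$;*

*(b) the nonzero tangent vectors of the family $(\phi,\phi_t)$, normalized in $H^1\times L^2$, stay in a compact subset of that space.*

*Then $\omega$ vanishes on every pair of tangent vectors at $Y^0$.*

For this $z$ the conclusions of Theorem 1 fail. The static kink is a solution, so (i) and (iii) would give a family satisfying (a). Part (ii) would give (b) together with $\mu\ne0$, a contradiction. Hence the bound $\delta_0^2\beta^2$ cannot be replaced by $C_k\beta^2$.

In Sections 2.2–2.5 the constants $C$ do not depend on $\beta$, $\delta$ or $z$, and $\delta_0$ is reduced as needed. The fields we construct take values in $I$. We may therefore modify $U$ and $z$ outside $I$ so that smooth data with bounded derivatives give global solutions, depending smoothly on parameters.

### 2.2. Equations in the frame of the kink

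Put $s=\beta t$ and $y=x-X$, and write a field near a kink as
$$\phi=K(y)+\beta u(y,s),\qquad \phi_t=\beta\,\big(-pK'(y)+v(y,s)\big),\qquad \langle u,K'\rangle=\langle v,K'\rangle=0 .$$
The first orthogonality condition fixes $X$ by the implicit function theorem, and the second fixes $p$. Let $\Pi$ be the orthogonal projection onto $K'$, and define
$$f=\beta^{-2}\big\{z(y+X,t,K+\beta u)-U'(K+\beta u)+U'(K)+\beta U''(K)u\big\}.$$
Substituting into (1) and projecting gives
$$c:=X_s=\frac{p}{1-\beta\langle u,K''\rangle/M},\qquad p_s=-p+g_1,\qquad g_1=-\frac{\langle f+cv_y,K'\rangle}{M},$$
$$u_s=\frac v\beta+c(1-\Pi)u_y,\qquad v_s=-\frac{Hu}{\beta}-v+(1-\Pi)(cv_y+f)-pcK'' .$$
We may replace $H$ here by $\tilde H=H+\Omega_1^2\Pi$, which satisfies $\tilde H\ge\Omega_1^2$.

Let $R=(u,v)$, $\xi=X+p$ and $Z=(\xi,p,R)$. The system becomes
$$Z_s=\Lambda Z+c(Z)\,\partial_yZ+g(s,Z), \tag{7}$$
where $\partial_yZ=(0,0,R_y)$ and
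$$\Lambda Z=(0,-p,\mathcal AR),\qquad \mathcal A(u,v)=(v/\beta,\,-\tilde Hu/\beta-v),$$
$$g=(c-p+g_1,\ g_1,\ g_2),\qquad g_2=\big(-c\Pi u_y,\ (1-\Pi)f-c\Pi v_y-pcK''\big).$$

Set $n=2k+3$ and $|Z|_j=|\xi|+|p|+\|R\|_j$. Let $\mathcal T_j$ be the convex tube $|p|\le2\delta$, $\|R\|_j\le2\delta$. In $\mathcal T_j$, for $0\le j\le n+1$,
$$|c|\le3\delta,\qquad |g|_j\le C\delta^2,\qquad \|dg\|\le C\delta,\qquad \|d^ig\|+\|d^ic\|\le C\quad(i\le k+2). \tag{8}$$
Here $d$ is the derivative in $Z$, and the multilinear norms refer to $|\cdot|_j$.

To check (8), note that $\|R\|_j$ bounds $u$ and its first $j$ derivatives pointwise, because the windows have length at least $1/\beta_0$. The part of $g$ containing $z$ is then $O(\|z\|/\beta^2)$, together with its derivatives. The rest of $g$ is at least quadratic in $(p,R)$, with coefficients bounded uniformly in $\beta$, and does not depend on $X$. Finally, $\Pi\partial_y$ costs no derivative.

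### 2.3. Linear estimates

For $y_0\in\mathbb R$ let $\rho(y)=\operatorname{sech}\big(\sigma\beta(y-y_0)\big)$ and $\|R\|_{j,\rho}=\|\rho R\|_{H^{j+1}\times H^j}$. For fixed $\sigma$, the supremum of this norm over $y_0$ is equivalent to $\|R\|_j$, uniformly in $\beta\le\beta_0$.

**Lemma 1.** *There are $\gamma\in(0,1/6)$ and $\sigma>0$ with the following property. If $R_s=\mathcal AR+c(s)R_y+F$ and $|c|\le3\delta$, then for $s_0\le s_1$*
$$\|R(s_1)\|\le Ce^{-2\gamma(s_1-s_0)}\|R(s_0)\|+C\int_{s_0}^{s_1}e^{-2\gamma(s_1-s)}\|F\|\,ds, \tag{9}$$
$$\|R(s_0)\|\le Ce^{(1-2\gamma)(s_1-s_0)}\|R(s_1)\|+C\int_{s_0}^{s_1}e^{(1-2\gamma)(s-s_0)}\|F\|\,ds. \tag{10}$$
*The norm may be any $\|\cdot\|_{j,\rho}$ or $\|\cdot\|_j$ with $j\le n+1$.*

*Proof.* Choose $\vartheta\in(0,1)$ with $(1-\vartheta^2)\beta_0^2/4<\Omega_1^2$, and put $3\gamma=(1-\vartheta)/2$. The operator $B_0=\tilde H-(1-\vartheta^2)\beta^2/4$ is uniformly positive. Let $w=v+\beta u/2$ and
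$$E(R)=\langle w,w\rangle+\langle u,B_0u\rangle+\tfrac14\vartheta^2\beta^2\langle u,u\rangle .$$
Along $R_s=\mathcal AR$ one finds $E_s=-E+\vartheta^2\beta\langle w,u\rangle$, and the last term is at most $\vartheta E$ in absolute value. So $\sqrt E$ decays at a rate between $3\gamma$ and $1-3\gamma$. The same is true of $E_j(R)=E(\tilde H^{j/2}R)$, and $\sqrt{E_j}$ is uniformly equivalent to the norm of $H^{j+1}\times H^j$.

The transport term $cR_y$ contributes to $dE_j/ds$ only through the commutators of $\partial_y$ with $\tilde H^j$ and $\tilde H^{j+1}$. Its contribution is therefore at most $C\delta E_j$.

The function $\rho R$ obeys the same equation with source
$$\rho F-c\rho_yR+\big(0,\ \beta^{-1}[\tilde H,\rho]u\big).$$
Every derivative of $\rho$ is bounded by $C\sigma\beta\rho$. Also $|\rho(y)/\rho(y')-1|\le\sigma\beta|y-y'|e^{\sigma\beta|y-y'|}$, which controls $[\Pi,\rho]$ when $\sigma$ is small, because $K'$ decays exponentially. The last two terms of the source thus have norm at most $C\sigma\sqrt{E_j(\rho R)}$.

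For small $\sigma$ and $\delta$ these corrections change the rates by less than $\gamma$. Gronwall's inequality gives (9) and (10) for $\|\cdot\|_{j,\rho}$; for solutions with no spare derivative, mollify first. Now take the supremum over $y_0$. ∎

From (8), (9) and a continuity argument, a solution of (7) with $|p(s_0)|\le\delta$ and $\|R(s_0)\|_j\le\delta/C$ stays in $\mathcal T_j$ for $s\ge s_0$. It satisfies
$$|p(s)|+\|R(s)\|_j\le Ce^{-2\gamma(s-s_0)}\big(|p(s_0)|+\|R(s_0)\|_j\big)+C\delta^2 . \tag{11}$$

Next let $Z\in\mathcal T_j$ and $\bar Z\in\mathcal T_{j+1}$ be two solutions. Their difference $\zeta=(\zeta_0,\zeta_1,\zeta_2)$ obeys
$$\zeta_s=\Lambda\zeta+c(Z)\partial_y\zeta+B(s)\zeta+F,\qquad |B\zeta|_j\le C\delta|\zeta|_j, \tag{12}$$
with $F=0$ and $B\zeta=(c(Z)-c(\bar Z))\partial_y\bar Z+g(Z)-g(\bar Z)$. The linearization along a solution in $\mathcal T_{j+1}$ has the same form. Put
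$$\eta=\frac{\gamma}{k+1},\qquad \nu=1-\frac\gamma2 .$$

**Lemma 2.** *Let $\zeta$ solve (12). For a weight $e(s)$, write $\|\zeta\|_e=\sup_s e(s)|\zeta(s)|_j$.*

*(a) On $[-T,T]\ni s_0$, suppose $\zeta_1=\zeta_2=0$ at $-T$, and let $e=e^{-\lambda|s-s_0|}$ with $\eta\le\lambda\le\gamma$. Then*
$$\|\zeta-(\zeta_0(s_0),0,0)\|_e\le C\delta|\zeta_0(s_0)|+C\|F\|_e .$$

*(b) On $[s_0,T]$, suppose $\zeta_0=\zeta_2=0$ at $T$, and let $e=e^{\lambda(s-s_0)}$ with $\nu-\gamma\le\lambda\le\nu$. Then*
$$\|\zeta-(0,e^{-(s-s_0)}\zeta_1(s_0),0)\|_e\le C\delta|\zeta_1(s_0)|+C\|F\|_e .$$

*(c) On $[s_0,T]$, suppose $\zeta_0(T)=0$ and $F=0$, and let $e=e^{\gamma(s-s_0)}$. Then*
$$\|\zeta\|_e\le C\big(|\zeta_1(s_0)|+\|\zeta_2(s_0)\|_j\big).$$

*The constants do not depend on $T$. Parts (a) and (b) also hold for $T=\infty$, with the conditions at $\pm T$ replaced by $\|\zeta\|_e<\infty$.*

*Proof.* Treat $B\zeta+F$ as a source. In (a), integrate $\zeta_0$ from $s_0$, and the other components forward using (9). In (b), integrate $\zeta_1$ forward, and $\zeta_0,\zeta_2$ backward using (10). In (c), integrate $\zeta_0$ backward and the others forward.

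In each case the exponent of the weight is separated from that of the kernel by at least $\eta$, on the side that makes the integral converge. The integral operators therefore have norm at most $C$. The term $B\zeta$ contributes $C\delta\|\zeta\|_e$, which is absorbed. For $T=\infty$ the same separation makes the boundary terms vanish. ∎

### 2.4. Construction of the Ansatz

Fix $s_0$ and take $T>|s_0|$.

**Slow motions.** Start from a static kink, $Z(-T)=(x_*,0,0)$. By (11), $|p|+\|R\|_{n+1}\le C\delta^2$ at all later times. The derivative of $\xi(s_0)$ in $x_*$ cannot vanish, since Lemma 2(a) would then make the whole variation vanish. Also $\xi(s_0)-x_*$ is bounded. Hence $x_*\mapsto a=\xi(s_0)$ is a diffeomorphism of $\mathbb R$.

Call the solution $\bar Z(s;a)$. Then, for $1\le i\le k+1$,
$$|\partial_a\bar Z-(1,0,0)|_n\le C\delta e^{\eta|s-s_0|},\qquad |\partial_a^i\bar Z|_{n+1-i}\le Ce^{i\eta|s-s_0|}. \tag{13}$$
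The first bound is Lemma 2(a). For $i\ge2$, the function $\partial_a^i\bar Z$ solves (12) with zero boundary data. Its source is a sum of multilinear terms in derivatives of lower order, whose orders add up to $i$. At most one factor in each term carries $\partial_y$. Induction and Lemma 2(a) with $\lambda=i\eta$ give the second bound.

**Fast motions.** Solve (7) backward from $Z(T)=\bar Z(T;a)+(0,b_T,0)$. Put $\Delta=Z-\bar Z$ and $b=\Delta_1(s_0)$. Let $J$ be the largest open interval of values of $b_T$, containing $0$, for which $Z$ stays in the interior of $\mathcal T_n$ on $[s_0,T]$ and $|b|<\delta$. On $J$, Lemma 2(b) gives
$$|\Delta-(0,be^{-(s-s_0)},0)|_n\le C\delta|b|\,e^{-\nu(s-s_0)} . \tag{14}$$
Thus $J$ is bounded, and
$$|p|\le\delta+C\delta^2,\qquad \|R\|_n\le C\delta^2 . \tag{15}$$
The solution cannot reach the boundary of the tube, so $|b|=\delta$ at the ends of $J$. Lemma 2(b), applied to the variation, shows that $\partial b/\partial b_T\neq0$. Hence $b$ ranges diffeomorphically over $(-\delta,\delta)$, and we use $(a,b)$ as parameters.

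For $i+l\le k+1$ we have
$$|\partial_a^i\partial_b^l\Delta|_{n-i-l}\le Ce^{-(\nu-i\eta)(s-s_0)}, \tag{16}$$
and at $s=s_0$
$$|\partial_a\Delta|_{n-1}+|\partial_b\Delta-(0,1,0)|_{n-1}\le C\delta . \tag{17}$$
To see this, write $\mathcal G=c\,\partial_yZ+g$ and differentiate
$$\Delta_s=\Lambda\Delta+\mathcal G(\bar Z+\Delta)-\mathcal G(\bar Z).$$
The derivative of highest order solves (12). Its boundary data in Lemma 2(b) vanish, except for $\partial_b\Delta_1(s_0)=1$. After the mean value theorem is applied to the differences $d^m\mathcal G(\bar Z+\Delta)-d^m\mathcal G(\bar Z)$, every term of the source contains $\Delta$ or a lower derivative of $\Delta$. Each term has $i$ derivatives in $a$ altogether, and at most one $\partial_y$. So (13) and induction give (16), using $\lambda=\nu-i\eta$. The source vanishes for $\partial_b\Delta$ and is $O(|\Delta|\,|\partial_a\bar Z|)$ for $\partial_a\Delta$, which gives (17).

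**The limit $T\to\infty$.** These bounds are uniform in $T$, and (7) then bounds the derivatives in $s$. By the Arzelà-Ascoli theorem in the variables $(s,y,a,b)$, a subsequence converges to solutions $\bar Z(s;a)$, $s\in\mathbb R$, and $Z(s;a,b)$, $s\ge s_0$. They are $C^k$ in $(y,a,b)$ and satisfy (13)–(17) up to order $k$. Lemma 2 with $T=\infty$ characterizes them:

- $\bar Z(\cdot\,;a)$ is the only solution that lies in $\mathcal T_1$ for all $s\in\mathbb R$ and has $\xi(s_0)=a$.
- $Z(\cdot\,;a,b)$ is the only solution in $\mathcal T_1$ for $s\ge s_0$ with $|Z-\bar Z|_0=O(e^{-\nu s})$ and $\Delta_1(s_0)=b$.

The time $s_0$ enters this description only through the labels. A member of the family built at $s_0$ therefore belongs to the family built at any later, or slightly earlier, time $s_1$ at which $|\Delta_1(s_1)|<\delta$. By (14), this includes all later times if $|b|\le3\delta/4$. Uniqueness also gives the assertion about translations.

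**Position and velocity as coordinates.** At $s=s_0$, the map $(a,b)\mapsto(X+c,c)$ differs from the identity by $O(\delta^2)$, and its derivative differs from the identity by $O(\delta)$. It is therefore injective, and the image of $|b|\le3\delta/4$ contains $|c|<\delta/2$.

Put $V=\beta c=\dot X$. Define $(\Phi,\Psi)(\cdot\,;X,V,s_0/\beta)$ to be the field $(\phi,\phi_t)$ of the corresponding solution at $s_0$, and define $A=\beta^2c_s$ there. Regularity in $t$ follows because, by the invariance just proved, $(t,a,b)$ are local coordinates on the strip.

Write $c=p\Theta$, where $\Theta=(1-\beta\langle u,K''\rangle/M)^{-1}$. By (15), $\beta u_s=O(\delta^2)$, so $\Theta-1$ and $\Theta_s$ are $O(\delta^2)$. Hence
$$c_s=-c-\frac{\langle z(y+X,t,K),K'\rangle}{M\beta^2}+O(\delta^3).$$
Together with (15), this proves (iv). It also shows that $c_s=-c+O(\delta^2)$, so the strip is forward invariant. Part (i) now follows from the invariance of the family and uniqueness for (4).

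**Attraction.** A solution $Z$ as in (iii) stays in $\mathcal T_0$, by (11). Let $Z^{X}$ be the solution of our family that has coordinates $(X,0)$ at $s_0$. For fixed $T$, its component $\xi$ at time $T$ is continuous in $X$ and differs from $X$ by a bounded amount. We can therefore choose $X=X_T$ so that it agrees with that of $Z$. Lemma 2(c) gives
$$|Z-Z^{X_T}|_0\le C\delta e^{-\gamma(s-s_0)}\quad\text{on }[s_0,T].$$
In particular $X_T$ is bounded, and a limit point as $T\to\infty$ gives the same estimate for all $s\ge s_0$. Since $Z^X\in\mathcal T_1$, the estimate survives the return to the variable $x$. This proves (iii).

### 2.5. The exact Lagrangian and the GTWA

**Localization.** Let $\bar\phi(a)$ and $\phi(a,b)$ be the fields of $\bar Z$ and $Z$, and put $q=U''(\phi)-z_\phi$, with $\bar q$ defined likewise. Their variations at fixed $x$ solve equations of the form
$$w_{tt}+\beta w_t-w_{xx}+qw=h .$$
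In the variables $(y,s)$, the vector $\mathbf w=(w,w_t)$ then satisfies
$$\mathbf w_s=\mathcal A\mathbf w+c\,\mathbf w_y+\beta^{-1}\big(0,\ (U''(K)-q)w+\Omega_1^2\Pi w+h\big).$$
By (15), $\beta^{-1}|U''(K)-q|\le C\delta$, so this term can be absorbed as in Lemma 2. Moreover $\|\rho\,\Pi w\|_{L^2}\le Ce^{-\sigma\beta|y_0|}\|\mathbf w\|_0$. We use Lemma 1 with a fixed weight $\rho$ three times.

1. For $w=\partial_a\bar\phi$ we use $\bar q$ and $h=0$. By (13), $\|\mathbf w\|_0\le Ce^{\eta|s-s_0|}$. Applying (9) from $-\infty$ gives
$$\|\mathbf w\|_{0,\rho}\le C\beta^{-1}e^{-\sigma\beta|y_0|}e^{\eta|s-s_0|}.$$

2. For $w=\partial_b\phi$ we have $h=0$ and, by (16), $\|\mathbf w\|_0\le Ce^{-\nu(s-s_0)}$. Applying (10) from $+\infty$ gives, at $s_0$,
$$\|\mathbf w\|_{0,\rho}\le C\beta^{-1}e^{-\sigma\beta|y_0|}. \tag{18}$$

3. For $w=\partial_a(\phi-\bar\phi)$ we have $h=(\bar q-q)\partial_a\bar\phi$, with $|\bar q-q|\le Ce^{-\nu(s-s_0)}$. Also $\|\mathbf w\|_0\le Ce^{-(\nu-\eta)(s-s_0)}$. The two centers stay a bounded distance apart, so the first case controls $h$. Then (10) gives (18) with $\beta^{-2}$ in place of $\beta^{-1}$.

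Both tangent vectors $\mathbf w_a=\partial_a(\phi,\phi_t)$ and $\mathbf w_b=\partial_b(\phi,\phi_t)$ are therefore exponentially localized. Interpolation with the bounds on their higher derivatives gives the pointwise decay stated in (ii).

**The mass.** By (13), (15) and (17), at $s_0$,
$$\mathbf w_a=(-K',0)\,\partial_aX+(0,-\beta K')\,\partial_ap+\mathbf e_a,\qquad \|\mathbf e_a\|_0\le C\delta\beta,$$
and likewise for $b$. The pairs $(\partial_aX,\partial_ap)$ and $(\partial_bX,\partial_bp)$ equal $(1,0)$ and $(-1,1)$ up to $O(\delta)$.

On the $m$-th window from the kink, (18) bounds the norm of $\mathbf e_b$ by
$$C\min(\delta\beta,\ \beta^{-1}e^{-\sigma|m|})\le C\delta^{1/2}e^{-\sigma|m|/2}.$$
Summing over windows gives $|\omega(\mathbf e_a,\mathbf e_b)|\le C\delta\beta$. The mixed terms obey the same bound, so
$$\omega(\mathbf w_a,\mathbf w_b)=M\beta\,(1+O(\delta)).$$
The left side equals $\mu\mathcal J$, where $\mathcal J=\partial(X,V)/\partial(a,b)=\beta(1+O(\delta))$. Hence $|\mu-M|\le C\delta$.

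**The Lagrangian.** The linearized field equation gives $\frac{d}{dt}\omega(\mathbf w_a,\mathbf w_b)=-\beta\,\omega(\mathbf w_a,\mathbf w_b)$. Equation (4) gives $\dot{\mathcal J}=A_V\mathcal J$. It follows that $\mu$ is $C^1$ in $t$ and
$$\mu_t+(V\mu)_X+(A\mu)_V+\beta\mu=0 . \tag{19}$$
So $e^{\beta t}\mu$ is a Jacobi multiplier for (4), and (5) is the classical way to turn a multiplier into a Lagrangian. Explicitly, $L_{VV}=\mu$, and we set
$$N=L_{Vt}+VL_{VX}+A\mu+\beta L_V-L_X .$$
By (5), $N=0$ at $V=0$. By (19), $N_V=0$. Hence $N\equiv0$, and (6) reads $\mu(\ddot X-A)=0$.

**Equivalence.** For an arbitrary path $(X(t),V(t))$, part (i) shows that the residuals are
$$(r_1,r_2)=(\dot X-V)\,\partial_X(\Phi,\Psi)+(\dot V-A)\,\partial_V(\Phi,\Psi).$$
The GTWA equations (3) are therefore $\mu(\dot V-A)=0$ and $\mu(\dot X-V)=0$. The variation of the field action on the *Ansatz* is
$$\delta S=\int e^{\beta t}\mu\,\big\{(\dot X-V)\,\delta V-(\dot V-A)\,\delta X\big\}\,dt .$$
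Because $N=0$, this is also the variation of $\int e^{\beta t}\{L+(\dot X-V)L_V\}\,dt$. Thus $L$ is the field Lagrangian evaluated on the *Ansatz*, up to terms with zero variation. This completes the proof of Theorem 1. ∎

### 2.6. Comparison with the Rice Ansatz

Take $z=0$. The slow motions are the static kinks, and the *Ansatz* depends only on $y$ and $V$. Write
$$\Phi=K+Vh_1+V^2h_2+O(V^3),\qquad A=A_1V+A_2V^2+O(V^3),\qquad \langle h_i,K'\rangle=0,$$
and substitute into (1), using $d/dt=-V\partial_y+A\partial_V$.

At first order, $(H+A_1^2+\beta A_1)h_1=(A_1+\beta)K'$. Hence $A_1=-\beta$ and $h_1=0$. At second order, $(H+2\beta^2)h_2=A_2K'-K''$. Hence $A_2=0$ and $h_2=-(H+2\beta^2)^{-1}K''$.

An integration by parts shows that $\mu=dP/dV$, where $P=-\int\Phi_y\Psi\,dy$ is the field momentum. Therefore
$$L_V=P=MV+2\big\langle K'',(H+2\beta^2)^{-1}K''\big\rangle V^3+O(V^4). \tag{20}$$

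For the sG and $\phi^4$ models, the Rice equations of [1] with $z=0$ are
$$P=\frac{Ml_0V}{l},\qquad \dot P=-\beta P,\qquad \alpha\,(\dot l^2-2\beta l\dot l-2l\ddot l)=\frac{l^2}{l_0^2}\Big(1+\frac{P^2}{M^2}\Big)-1,$$
where $\alpha l_0^2=\langle yK',yK'\rangle/M$. Expanding the width $l$ in powers of $V$ in the same way gives
$$P=MV+\frac{M}{2(1+2\alpha l_0^2\beta^2)}V^3+\dots \tag{21}$$

The dilation mode $d=yK'$ satisfies $Hd=-2K''$ and $\langle K'',d\rangle=-M/2$. By the Cauchy-Schwarz inequality,
$$\big\langle K'',(H+2\beta^2)^{-1}K''\big\rangle\ge\frac{\langle K'',d\rangle^2}{\langle d,(H+2\beta^2)d\rangle}=\frac{M}{4(1+2\alpha l_0^2\beta^2)} .$$
Equality would require $yK'$ to be proportional to $K''$, which is false. The Rice coefficient in (21) is thus the one-mode variational bound for the exact coefficient in (20), and is strictly too small for every $\beta>0$. Both tend to the relativistic value $M/2$ as $\beta\to0$.

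### 2.7. Optimality of the power $\beta^2$

We now prove Theorem 2. Here $U''(K)=1-2\chi$, with $\chi=\operatorname{sech}^2x$. Put $\kappa=\sqrt{1-\beta^2}$ and
$$z=-\Big\{2-\kappa(\kappa+1)+\varepsilon\sum_{m\ge1}\theta(t-t_m)\Big\}\,\chi(x)\,\big(\phi-K(x)\big).$$
The pulse $\theta\in C_c^\infty(0,\ell)$, the amplitude $\varepsilon$ and the times $t_m$ are chosen below. The pulses will not overlap, and $\varepsilon\sup|\theta|\le\beta^2$. Since $0<2-\kappa(\kappa+1)\le2\beta^2$, we have $\|z\|\le C_k\beta^2$.

If $w$ is a tangent vector at $Y^0$, then $W=e^{\beta t/2}w$ solves
$$W_{tt}+H_1W+\varepsilon\sum_m\theta(t-t_m)\chi W+(\cos\phi-\cos K)W=0, \tag{22}$$
where
$$H_1=-\partial_x^2+1-\tfrac14\beta^2-\kappa(\kappa+1)\chi .$$
This Pöschl-Teller operator has one eigenvalue, $\Omega^2=3\beta^2/4$, with normalized eigenfunction $e_0\propto\operatorname{sech}^\kappa x$. The rest of its spectrum is absolutely continuous and equals $[1-\beta^2/4,\infty)$.

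Let $G(t)$ be the group of $W_{tt}+H_1W=0$. It is isometric on $H^1\times L^2$ with the energy norm. Let $P_0$ project onto the plane spanned by $\mathbf e_1=(e_0,0)$ and $\mathbf e_2=(0,e_0)$, and put $P_c=1-P_0$. By the Riemann-Lebesgue lemma, $G(t)P_c\to0$ weakly as $t\to\infty$.

**One pulse.** Drop the last term of (22), and write the propagator across one pulse as $G(\ell)\mathcal S$. The map $\mathcal S$ preserves $\omega$. Duhamel's formula shows that $\mathcal K=\mathcal S-1$ is compact and of size $O(\varepsilon)$, because multiplication by $\chi$ is compact from $H^1$ to $L^2$.

Let $f$ be the part of $\chi e_0$ orthogonal to $e_0$; it is not zero. With $q_1=\cos\Omega t$ and $q_2=\Omega^{-1}\sin\Omega t$,
$$P_c\mathcal S\mathbf e_i=-\varepsilon\int\theta(t)q_i(t)\,G(-t)(0,f)\,dt+O(\varepsilon^2).$$
If $\mathfrak m$ is the spectral measure of $H_1^{1/2}$ for $f$, then
$$\omega\big(G(-t)(0,f),\,G(-t')(0,f)\big)=\int\frac{\sin\varpi(t'-t)}{\varpi}\,d\mathfrak m(\varpi).$$
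We also have $q_1(t)q_2(t')-q_1(t')q_2(t)=\Omega^{-1}\sin\Omega(t'-t)$. Regard $P_0\mathcal SP_0$ as a $2\times2$ matrix. Conservation of $\omega$ now gives
$$\det(P_0\mathcal SP_0)=1-\omega(P_c\mathcal S\mathbf e_1,P_c\mathcal S\mathbf e_2)=1-\Gamma\varepsilon^2+O(\varepsilon^3),$$
$$\Gamma=\frac1{4\Omega}\int\big(|\hat\theta(\varpi-\Omega)|^2-|\hat\theta(\varpi+\Omega)|^2\big)\frac{d\mathfrak m(\varpi)}{\varpi},\qquad \hat\theta(\varpi)=\int\theta(t)\,e^{-i\varpi t}dt .$$
The number $\Gamma$ is positive for a Gaussian. It is continuous in $\theta\in L^1$ and unchanged by translating $\theta$. So we can choose $\theta\in C_c^\infty(0,\ell)$ with $\Gamma>0$.

Let $Q$ be the restriction of $G(\pi/2\Omega)$ to the plane, a quarter turn. The matrix $\mathcal N=QP_0\mathcal SP_0$ has trace $O(\varepsilon)$ and determinant slightly less than $1$. Fix $\varepsilon>0$ so small that its eigenvalues are complex conjugates of modulus less than $1$.

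**The pulse train.** Fix a compact injective operator $\mathcal C$ on $H^1\times L^2$. Weak convergence and compactness give
$$\|\mathcal CG(t)P_c\mathcal K\|+\|\mathcal KG(t)P_c\mathcal K\|\to0\quad\text{as }t\to\infty .$$
Put $t_1=0$ and $t_{m+1}=t_m+T_m$. Choose $T_m\ge\ell+m$, with $\Omega T_m\equiv\pi/2\pmod{2\pi}$, so large that this sum of norms is at most $1/(m+1)!$ for all $t\ge T_m$.

Let $\mathbf W_m=(W,W_t)(t_m)$ for a solution of (22), starting from some index $m_0$. Then
$$\mathbf W_{m+1}=G(T_m)(\mathcal S\mathbf W_m+\mathbf d_m).$$
By hypothesis (a) and Gronwall's inequality, $\|\mathbf d_m\|\le Ce^{-\gamma't_m}\|\mathbf W_m\|$ for some $\gamma'>0$. Hence $\|\mathbf W_m\|\le C^m$. Since $t_m\ge m(m-1)/2$, the series $\sum\|\mathbf d_m\|$ converges. Iterating the recursion,
$$\mathbf W_m=G(t_m)\mathbf f_m+\sum_{m_0\le i<m}G(t_m-t_i)\mathcal K\mathbf W_i ,$$
where $\mathbf f_m=G(-t_{m_0})\mathbf W_{m_0}+\sum_{m_0\le i<m}G(-t_i)\mathbf d_i$ converges in norm.

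Apply $\mathcal CP_c$ or $\mathcal KP_c$ to this identity. The first term tends to zero by weak convergence. The sum is at most $mC^m/m!$, by the choice of $T_{m-1}$. Thus $\mathcal CP_c\mathbf W_m\to0$ and $\mathcal KP_c\mathbf W_m\to0$. It follows that
$$P_0\mathbf W_{m+1}=\mathcal NP_0\mathbf W_m+o(1),$$
so $P_0\mathbf W_m\to0$, and therefore $\mathcal C\mathbf W_m\to0$.

The vector $(W,W_t)$ is a scalar multiple of a fixed isomorphism applied to $(w,w_t)$. By hypothesis (b), the normalized $\mathbf W_m$ lie in a compact set of unit vectors. On that set $\|\mathcal C\,\cdot\,\|$ has a positive minimum, because $\mathcal C$ is injective. Hence $\mathbf W_m\to0$.

For any two tangent vectors, $\omega(\mathbf W,\tilde{\mathbf W})=e^{\beta t}\omega(\mathbf w,\tilde{\mathbf w})$ is constant in time. It tends to zero along $t_m$, so it vanishes. ∎

## 3. Conclusions

The equivalence of [1] can be extended to include the field equation itself. With the *Ansatz* of Theorem 1, the Lagrangian formalism and the GTWA produce exact solutions of (1) for all later times, and every nearby solution converges to one of them. The reduced Lagrangian has one degree of freedom and the same damping constant as the field. The result covers the sG, $\phi^4$ and asymmetric double sine-Gordon potentials, with or without internal modes.

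Localized perturbations may have size of order $\beta^2$. The uniform dc, ac, biharmonic and parametric forces considered in [1] are covered for amplitudes up to a constant times $\beta^{5/2}$. Their frequencies are arbitrary, and may resonate with the phonons or the internal mode.

The *Ansatz* is defined by a limit, and in general it must be evaluated by expansion, as in Section 2.6. It covers velocities up to order $\beta$, which include those sustained by the admitted forces. In this range the motion of the kink is overdamped. Theorem 2 shows that this restriction cannot be removed for general time-dependent perturbations. Once a pinned kink can oscillate, weak pulses can transfer its oscillation to the phonons, and no finite set of localized coordinates gives an exact nondegenerate description. The theorem does not exclude exact reductions for particular larger perturbations, such as static ones, and we do not claim that $\beta^{5/2}$ is optimal for uniform forces.
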